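\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\St}{\mathcal S}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wsat}{\operatorname{wsat}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Non-integer exponents for weak saturation in the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
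\maketitle

\begin{abstract}
Given finitely many finite patterns in $\Z^d$, infect a site whenever it completes a translate of a pattern. This is the lattice form of weak saturation, and a special case of a monotone cellular automaton. Let $m(n)$ be the least number of sites that eventually infect a cube of side $n$. In the classical extremal problems of bootstrap percolation the answer grows like an integer power of $n$, and the same holds for every monotone automaton in the plane. We show that in $\Z^3$ infinitely many non-integer exponents occur, even for two patterns of six points each. Thus the finite classification given by the universality theorem for random initial sets has no extremal counterpart. The cause is geometric: when the stable directions are the walls of a trivalent fan, the exponent equals $2$ if and only if the fan is the normal fan of a polytope.
\end{abstract}

\section{Introduction}

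An \emph{update family} $\U$ is a finite collection of finite nonempty subsets of $\Z^d\sm\{0\}$, called \emph{rules}. The \emph{$\U$-bootstrap process} starts from a set $A\subseteq\Z^d$ of infected sites, called \emph{seeds}, and infects a site $x$ as soon as $x+X$ is infected for some $X\in\U$. We write $[A]=[A]_\U$ for the set of sites that are eventually infected. These monotone cellular automata were introduced in this generality by Bollob\'as, Smith and Uzzell~\cite{BSU}.

A \emph{pattern} is a finite set $V\subseteq \Z^d$ with at least two points. We identify it with the rules $(V-v)\sm\{0\}$, $v\in V$, so that a site is infected when it completes a translate of $V$. This is the weak saturation process of Bollob\'as~\cite{Bol}, with translations in place of permutations of the vertices. It has recently been studied by Salo and Schabanel~\cite{SS} and by Beluhov~\cite{Bel}. The analogue of the weak saturation number is
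\[
m(n,\U)=\min\big\{|A| : A\subseteq \Z^d,\ [A]\supseteq\{1,\dots,n\}^d\big\}.
\]
We also let $m^\circ(n,\U)$ be the least size of a set that infects the torus $(\Z/n\Z)^d$, so that $m^\circ(n,\U)\le m(n,\U)$.

Extremal functions of this kind are often hard to determine, but their orders of magnitude have followed a simple law. Tuza~\cite{Tuza} proved that $\wsat(n,H)=\Theta(n^{s-1})$ for every uniform hypergraph $H$ with at least two edges, where $s=s(H)$ is an integer. The leading constant exists by work of Alon~\cite{Alon} and of Shapira and Tyomkyn~\cite{ST}. Integer powers also govern the $r$-neighbour process and the other grid processes treated in \cite{BP,BBMR,MN}. The extremal constructions typically repeat a bounded configuration, and Ascoli and He~\cite{AH}, who determined the rational values of $\lim\wsat(n,F)/n$, asked whether extremal processes for graphs are always periodic in this sense.

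For random seeds there is a general theory. The \emph{stable set} of $\U$ is the cone
\[
\St(\U)=\Big\{u\in\R^d:\max_{x\in X}\ip xu\ge0\text{ for every }X\in\U\Big\}.
\]
The universality theorem of Balister, Bollob\'as, Morris and Smith~\cite{BBMS} sorts all update families into $d+1$ classes according to their stable sets, each class being represented by an $r$-neighbour process.

It is natural to expect a similar theorem for the extremal problem, and the first steps go through. We check in Section~\ref{sec:prelim} that the \emph{exponent}
\[
\alpha(\U):=\lim_{n\to\infty}\frac{\log m(n,\U)}{\log n}
\]
exists, depends only on $\St(\U)$, and lies in $\{0\}\cup[1,d-1]\cup\{d\}$. It is therefore an integer when $d\le2$, and it equals $d-1$ for a single pattern. Our main result shows that the expectation fails in the first remaining case.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a family $\U$ consisting of two six-point patterns in $\Z^3$ such that
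\[
2-\delta<\alpha(\U)<2,
\]
and such that $m^\circ(n,\U)\ge n^{2-\delta}$ for all large $n$. Moreover, for every $d\ge3$ the exponents of families of patterns in $\Z^d$ accumulate from below at each of $2,3,\dots,d-1$.
\end{theorem}

So there are infinitely many extremal universality classes in every dimension $d\ge 3$, both in the cube and on the torus.

Theorem~\ref{thm:main} combines an upper and a lower bound of quite different natures. By a \emph{fan} we mean a decomposition of $\R^3$ into finitely many pointed three-dimensional rational polyhedral cones, called \emph{chambers}, any two of which meet in a common face. The faces of dimensions two and one are \emph{walls} and \emph{rays}. A fan is \emph{trivalent} if each ray lies in exactly three walls, and \emph{polytopal} if it is the normal fan of a polytope. The union of the walls of a fan is always the stable set of some update family.

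\begin{theorem}[Upper Bound]\label{thm:upper}
Let $\St(\U)$ be the union of the walls of a trivalent fan $\Sigma$. If $\Sigma$ is polytopal, then $m(n,\U)=\Theta(n^2)$. Otherwise $\alpha(\U)<2$.
\end{theorem}

For the lower bound, write $\one=(1,1,1)$ and let $P$ be the triangular bipyramid with vertex set $\{0,e_1,e_2,e_3,\one\}$. Its outer facet normals are $\xi_i=-e_i$ and $\zeta_i=\one-2e_i$ for $i=1,2,3$, and its normal fan is trivalent. For a large integer $q$, let $\Sigma_q$ be the fan obtained from this normal fan by moving the ray $\zeta_3=(1,1,-1)$ to $(1+1/q,1,-1)$. This is a version of the classical twisted prism (see \cite{DRS}), and it is not polytopal.

\begin{theorem}[Lower Bound]\label{thm:lower}
There is an absolute constant $C$ such that if $q\ge C$ and $\St(\U)$ is the union of the walls of $\Sigma_q$, then $m^\circ(n,\U)\ge n^{2-C\log\log q/\log q}$ for all large $n$.
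\end{theorem}

Informally, growth in the directions of a wall has a price per unit area, and the three prices at a ray can be exchanged at fixed rates. The rates are consistent exactly when the fan is polytopal. Otherwise one profits by exchanging around a cycle, and iterating this gives a self-similar set of seeds. Theorem~\ref{thm:lower} says that the profit over a bounded range of scales is limited, however the seeds are arranged.

Section~\ref{sec:prelim} sets up the exponent and a tool for changing the rules. Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}. In Section~\ref{sec:lower} we prove Theorem~\ref{thm:lower} by renormalization and deduce Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} discusses the linear algebra method and some open problems.

\section{Preliminaries}\label{sec:prelim}

Sums of sets are Minkowski sums, and $tX$ is the dilate of $X$ by $t$. We write $B(z,r)$ for a closed Euclidean ball, and $B(r)=B(0,r)$.

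Our basic tool says that after thickening every site, a process can imitate any rule compatible with its stable set. Minkowski sums play a similar role in the tropical Nullstellensatz~\cite{ABG}, and the middle of the proof is the usual argument for the viability theorem~\cite{Aubin}.

\begin{lemma}\label{lem:thicken}
Let $X\subseteq\Z^d$ be finite and nonempty, with $\max_{x\in X}\ip xu\ge0$ for all $u\in\St(\U)$. Then some finite nonempty $Q\subseteq\Z^d$ satisfies $Q\subseteq[X+Q]_\U$.
\end{lemma}
\begin{proof}
Let $Z$ be the sum of the segments $[0,z]$ over all vectors $z$ occurring in rules of $\U$. Put $K=\conv X$, $k=|X|$ and $Q=(kK-Z)\cap\Z^d$. Suppose that $H=\Z^d\sm[X+Q]$ meets $Q$. Then the closed set $G=H+Z$ meets $kK$.

For every $g\in G$, every rule of $\U$ contains a vector $z$ with $g+tz\in G$ for all small $t>0$. Indeed, write $g=h+\sum t_zz$ with $h\in H$ and $t_z\in[0,1]$. If $t_z<1$ for some $z$ in the rule, use that $z$. Otherwise use a $z$ in the rule with $h+z\in H$, which exists because $h$ is never infected.

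Fix $y\in G\cap kK$ and let $f(t)$ be the squared distance from $y+tK$ to $G$. Let $p\in y+tK$ and $g\in G$ attain it. By the previous paragraph $g-p\in\St(\U)$, so $\ip x{g-p}\ge0$ for some $x\in X$. Since $p+sx\in y+(t+s)K$, we get $f(t+s)\le f(t)+s^2\max_{x\in X}|x|^2$ for all $s,t\ge0$. As $f(0)=0$, this forces $f(1)=0$. So $G$ meets $(k+1)K$.

Finally $(k+1)K=X+kK$, because one of any $k$ numbers with sum $k+1$ is at least $1$. Hence $H$ meets $X+Q$, which is absurd.
\end{proof}

\begin{prop}\label{prop:compare}
If $\St(\U)\subseteq\St(\U')$, then $m(n,\U)=O(m(n,\U'))$ and $m^\circ(n,\U)=O(m^\circ(n,\U'))$.
\end{prop}
\begin{proof}
The property $Q\subseteq[X+Q]_\U$ is preserved when a finite set is added to $Q$ as a Minkowski summand. By Lemma~\ref{lem:thicken}, a single $Q$ therefore has it for all $X\in\U'$. Induction along the $\U'$-process gives $[A]_{\U'}+Q\subseteq[A+Q]_\U$ for every $A$. Apply this to finite sets and to periodic sets.
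\end{proof}

\begin{prop}\label{prop:exponent}
The limit $\alpha=\alpha(\U)$ exists, $m(n,\U)=\Omega(n^\alpha)$, and $\alpha\in\{0\}\cup[1,d-1]\cup\{d\}$. If $\U$ is a single pattern, then $m(n,\U)=\Theta(n^{d-1})$.
\end{prop}
\begin{proof}
Write $m(n)=m(n,\U)$. For $X\in\U$ and an integer $L\ge1$, let $Q_X$ be the set of sums $\sum_{x\in X}k_xx$ with $k_x\in\{0,\dots,L-1\}$. Downward induction on $\sum k_x$ shows that $Q_X\subseteq[LX+Q_X]$. So $Q=\{0,\dots,L-1\}^d+\sum_XQ_X$ satisfies $L[A]+Q\subseteq[LA+Q]$. As $Q$ is covered by boundedly many cubes of side $L$, we obtain
\begin{equation}\label{eq:submult}
m(nL)\le C\,m(n)\,m(L)
\end{equation}
with $C=C(\U)$. Since $m$ is nondecreasing, the limit exists and equals $\inf_{n\ge2}\log(Cm(n))/\log n$. In particular $m(n)\ge n^\alpha/C$.

If $\St(\U)=\R^d$, comparison with the empty family gives $\alpha=d$. If some $u$ is not stable, the cube is infected by $O(n^{d-1})$ sites in a slab of bounded width orthogonal to $u$.

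If no nonzero stable vectors sum to zero, there are linearly independent $z_1,\dots,z_d\in\Z^d$ with $\ip{z_i}u\ge0$ on $\St(\U)$. Comparison with the rules $\{z_1\},\dots,\{z_d\}$ gives $m(n)=O(1)$. Otherwise, take nonzero stable vectors with $\sum u_i=0$ and put $\phi(A)=\sum_i\max_{x\in A}\ip x{u_i}$. Then $\phi$ vanishes on points and $\phi([A])=\phi(A)$. If $[A]$ and $[A']$ come within bounded distance of each other, then $\phi(A\cup A')\le\phi(A)+\phi(A')+O(1)$, as one sees by moving the origin next to both. Start with the seeds as singletons, and merge groups whose closures are close enough to interact or are adjacent. In the end one group infects the cube, on which $\phi=\Omega(n)$. So $m(n)=\Omega(n)$.

For a single pattern $V$ and distinct $v,v'\in V$, consider the standard perimeter
\[
|A|-|\{x:x+V\subseteq A\}|=|\{a\in A:a-v+V\not\subseteq A\}|.
\]
It does not increase when a site is infected, and it is at least the number of lines parallel to $v'-v$ that meet $A$. Hence $m(n)=\Omega(n^{d-1})$.
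\end{proof}

\section{The Upper Bound}\label{sec:upper}

Let $\Sigma$ be as in Theorem~\ref{thm:upper}. If it is polytopal, then, being rational, it is the normal fan of a lattice polytope. The vertex set of that polytope is a pattern whose stable set is the union of the walls, so Propositions~\ref{prop:compare} and~\ref{prop:exponent} give $m(n,\U)=\Theta(n^2)$. For the other half of the theorem it is enough, by Proposition~\ref{prop:exponent}, to prove that $m(n,\U)=o(n^2)$ when $\Sigma$ is not polytopal.

All sets of sites in this section are subsets of $\Z^3$. For each chamber $\gamma$, let $X_\gamma$ be a finite set of nonzero integer vectors generating the cone $\{x:\ip xu\le0\text{ for all }u\in\gamma\}$. We call its elements \emph{$\gamma$-steps}. The rule $X_\gamma$ makes exactly the interior of $\gamma$ unstable, so by Proposition~\ref{prop:compare} we may assume that $\U$ consists of these rules. Ordering sites by a linear form from the interior of $\gamma$ shows that
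\begin{equation}\label{eq:corner}
\text{if $E$ is finite and $E+X_\gamma\subseteq E\cup A$, then $E\subseteq[A]$.}
\end{equation}

Represent each ray by a rational vector. After dividing these vectors by a common integer, we may assume that for each wall $\rho\rho'$, the image of $\Z^3$ under $x\mapsto(\ip x\rho,\ip x{\rho'})$ contains $\Z^2$. Fix $J$ such that each step changes each $\ip x\rho$ by less than $J$.

\begin{definition}[Price]
For a wall $\rho\rho'$, let $W(s,t)=\{x:\ip x\rho<s,\ \ip x{\rho'}<t\}$. For positive integers $s$ and $t$, let $g_{\rho\rho'}(s,t)$ be the least number of seeds which, together with $W(0,t)\cup W(s,0)$, infect $W(s,t)$. The \emph{price} of the wall is $w_{\rho\rho'}=\inf_{s,t}g_{\rho\rho'}(s,t)/(st)$.
\end{definition}

The price does not depend on the order of $\rho$ and $\rho'$. By translation, $g_{\rho\rho'}$ is subadditive in each variable, so also $w_{\rho\rho'}=\inf_h g_{\rho\rho'}(h,h)/h^2$.

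Fix a ray $\rho$, with walls $\rho\rho_1,\rho\rho_2,\rho\rho_3$. Any two of these walls bound a common chamber, and we let $\gamma_i$ be the chamber containing $\rho,\rho_1,\rho_i$, for $i=2,3$. Since the chambers are convex, $\lambda_1\rho_1+\lambda_2\rho_2+\lambda_3\rho_3=b\rho$ for some $\lambda_i>0$ and $b\in\R$. Write $y_0=\ip x\rho$ and $y_i=\ip x{\rho_i}$. For $c\in\Z$ and $a\in\Z^3$, put
\[
T(c,a)=\{x: y_0<c,\ y_1<a_1,\ y_2<a_2,\ y_3<a_3\},\qquad \nu(c,a)=\lambda_1a_1+\lambda_2a_2+\lambda_3a_3-bc.
\]
When $\nu(c,a)$ is positive, it measures the size of the triangular top of $T(c,a)$. We shall grow a terrace of height $h$ on this top, one row at a time.

\begin{lemma}\label{lem:row}
For each $h\ge1$ the numbers $g_{\rho\rho_i}(h,h)$ are finite, and there is $D=D(h)$ with the following property. If $\nu(c,a)\ge D$, then the row
\[
T(c+h,a+he_i)\sm\big(T(c,a+he_i)\cup T(c+h,a)\big)
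\]
is infected by $g_{\rho\rho_i}(h,h)$ seeds together with the sites of $T(c,a+he_i)\cup T(c+h,a)$ within distance $D$ of it.
\end{lemma}
\begin{proof}
Take $i=1$. Let $F=W(c,a_1+h)\cup W(c+h,a_1)$, and let $E=W(c+h,a_1+h)\sm F$. This is an infinite bar, invariant under a nonzero lattice translation. Every $\gamma_2$-step or $\gamma_3$-step from $E$ lands in $E\cup F$. On $E$ we have
\begin{equation}\label{eq:bar}
\lambda_2(a_2-y_2)+\lambda_3(a_3-y_3)=\nu(c,a)+O(h).
\end{equation}
Call $E\cap\{p\le y_2<p+J\}$ a \emph{plug}. No step can jump over it. Given $F$ and the plug, apply \eqref{eq:corner} with $\gamma_2$ to $E\cap\{p+J\le y_2<a_2\}$, and with $\gamma_3$ to $E\cap\{y_2<p,\ y_3<a_3\}$. This infects the row, which is $E\cap\{y_2<a_2,\ y_3<a_3\}$. Letting $a_2,a_3\to\infty$ shows that $g_{\rho\rho_1}(h,h)$ is finite.

A plug is finite, so it is infected by $g_{\rho\rho_1}(h,h)$ seeds and the part of $F$ within distance $O_h(1)$ of it. If $D$ is large, \eqref{eq:bar} lets us translate this configuration along the bar until $a_2-y_2$ and $a_3-y_3$ are both large on it. Then every site of $F$ that we use, either for the plug or in the two applications of \eqref{eq:corner}, has $y_2<a_2$ and $y_3<a_3$ and is within distance $D$ of the row.
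\end{proof}

The next lemma is the exchange described in the introduction. Instead of pushing the $\rho_1$-side of a layer forward, we start a small terrace at the destination and grow it backwards through its $\rho_2$-side.

\begin{lemma}\label{lem:exchange}
We have $w_{\rho\rho_1}/\lambda_1=w_{\rho\rho_2}/\lambda_2=w_{\rho\rho_3}/\lambda_3$.
\end{lemma}
\begin{proof}
By symmetry it suffices to show that $w_{\rho\rho_1}\le(\lambda_1/\lambda_2)w_{\rho\rho_2}$. Fix $h$ and let $L$ be large. For the wall $\rho\rho_1$, suppose that $F=W(0,L)\cup W(h,0)$ is infected, and let $E=W(h,L)\sm F$. On $E$ we have $\lambda_2y_2+\lambda_3y_3\le|b|h$. So there is $D'=D'(h)$ such that no site of $E$ has both $y_2\ge D'-J$ and $y_3\ge-J$.

Choose $a=(L,a_2,0)$ with $D\le\nu(0,a)<D+\lambda_2$, and seed the $O_h(1)$ sites of $T(h,a)\sm T(0,a)$. Every set $T(0,(L,\cdot,0))$ lies in $F$. We may therefore apply Lemma~\ref{lem:row} repeatedly with $i=2$ until $T(h,(L,a_2',0))$ is infected for some $a_2'\ge D'$. This takes $\lambda_1L/(\lambda_2h)+O_h(1)$ rows.

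The infected set now contains $E\cap\{a_2'-J\le y_2<a_2'\}$ and $E\cap\{-J\le y_3<0\}$. Apply \eqref{eq:corner} with $\gamma_2$ to $E\cap\{a_2'\le y_2<M\}$ and with $\gamma_3$ to $E\cap\{0\le y_3<M\}$, for every $M$. This infects the rest of $E$ with no further seeds. Hence
\[
w_{\rho\rho_1}hL\le g_{\rho\rho_1}(h,L)\le\frac{\lambda_1L}{\lambda_2h}\,g_{\rho\rho_2}(h,h)+O_h(1).
\]
Divide by $hL$, let $L\to\infty$, and take the infimum over $h$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $\Sigma$ is not polytopal, then every wall has price $0$.
\end{lemma}
\begin{proof}
The graph of rays and walls is connected. So if one price is positive, then all are, by Lemma~\ref{lem:exchange}. We now use Maxwell's classical lifting argument. To the crossing of a wall $\rho\rho'$ from a chamber $\gamma$ to a chamber $\gamma'$, attach the vector $\pm w_{\rho\rho'}\,\rho\times\rho'$ that points into $\gamma'$. Around a ray $\rho$ these vectors sum to $\pm\rho\times\sum_iw_{\rho\rho_i}\rho_i$, which vanishes by Lemma~\ref{lem:exchange}. As the sphere is simply connected, there are points $v_\gamma$ such that each attached vector equals $v_{\gamma'}-v_\gamma$. The function equal to $\ip{v_\gamma}{\cdot}$ on $\gamma$ is continuous and strictly convex across every wall. It is therefore the support function of a polytope with normal fan $\Sigma$.
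\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It remains to show that $m(n,\U)=o(n^2)$ when all prices vanish.

\begin{claim*}
For each unit vector $u$ there is $C_u$ such that $B(n)$ is infected by $o(n^2)$ seeds together with the sites of $nK_u$, where $K_u=\{x\in\R^3:|x|\le C_u,\ \ip xu\le-1\}$.
\end{claim*}
\begin{proof}
If $u$ is interior to a chamber $\gamma$, every $\gamma$-step lowers $\ip xu$ by at least a constant, and no seeds are needed. Otherwise $u=\theta\rho+\theta_1\rho_1$ for some wall $\rho\rho_1$, with $\theta>0$ and $\theta_1\ge0$. Choose large integers $M_1\ll M_2\ll M_3\ll C_u$ and put $a=(M_1n,M_3n,M_3n)$. Then $B(n)\subseteq T(M_1n,a)$, and $\ip xu\le-n$ on $T(-M_2n,a)$. Also $\nu(c,a)\ge n$ for $-M_2n\le c\le2M_1n$, and $T(2M_1n,a)\sm T(-M_2n,a)\subseteq B((C_u-1)n)$.

Fix $h$, and raise $c$ from $-M_2n$ past $M_1n$ in increments of $h$. To pass from $T(c,a)$ to $T(c+h,a)$, lower $a_1$ by a multiple of $h$ to get $a'$ with $D\le\nu(c,a')<D+\lambda_1h$. Seed the $O_h(1)$ sites of $T(c+h,a')\sm T(c,a')$, and add $O(n/h)$ rows by Lemma~\ref{lem:row}. For $n\ge D$, the only sites of $T(-M_2n,a)$ that are used lie in $nK_u$. The number of seeds is $O(n^2g_{\rho\rho_1}(h,h)/h^2)+O_h(n)$, and $w_{\rho\rho_1}=0$.
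\end{proof}

By compactness, choose finitely many $u$ so that every unit vector $v$ has $|v-u|\le1/(2C_u)$ for one of them. For that $u$, all $x\in K_u$ and a large constant $\Lambda$, we have $|\Lambda v+x|^2\le\Lambda^2-\Lambda+C_u^2\le(\Lambda-1/4)^2$. So once $B(\Lambda n)$ is infected, the claim applies around the lattice point nearest to $\Lambda nv$. Boundedly many applications infect $B((\Lambda+1/2)n)$. The least number $f(r)$ of seeds that infect $B(r)$ thus satisfies $f(r)\le f((1-c)r)+o(r^2)$ for a constant $c>0$. Iterating gives $f(r)=o(r^2)$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Throughout this section $q$ is large, and constants do not depend on $q$ unless a subscript says so. Let $V=\{0,e_1,e_2,e_3,\one\}$, and let $\N$ be the set of the six normals $\xi_i,\zeta_i$. No two of them are parallel, and $2P-\one=\{x:\ip x\rho\le1\text{ for all }\rho\in\N\}$. An \emph{edge} is one of the nine pairs $\{\xi_i,\xi_j\}$, $\{\zeta_i,\zeta_j\}$, $\{\xi_i,\zeta_i\}$, which correspond to the edges of $P$. Write $\tilde\rho$ for the vector that replaces $\rho$ in $\Sigma_q$, so that $|\tilde\rho-\rho|\le1/q$.

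Within a ball of radius at most $q$, the process for $\Sigma_q$ can be imitated by the single pattern $V$, which has a perimeter. We use this to replace $N$ seeds by roughly $N/q^2$ seeds on a scale $q$ times larger. The difficulty is that the seeds may form connected networks, along which infection enters a ball from far away. Lemma~\ref{lem:floor} shows that such outside influence dies out.

It is convenient to work with a continuous process whose range does not depend on $q$.

\begin{definition}
For $y\in\R^3$ and an edge $\sigma$, the \emph{$\sigma$-wedge} at $y$ is the set of $y'\in B(y,1)$ with $\ip{y'-y}{\tilde\rho}\ge0$ for both $\rho\in\sigma$. A set \emph{supports} $y$ if it meets all nine wedges at $y$. For $A\subseteq\R^3$, an \emph{$A$-sequence} is a finite sequence in which each term lies in $A$ or is supported by the earlier terms. Let $\cl(A)$ be the set of all terms of $A$-sequences. Let $M(\ell)$ be the least number of points per period in an $\ell\Z^3$-periodic set $A$ with $\cl(A)=\R^3$.
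\end{definition}

Contracting $\R^3$ by a scalar preserves support, so $M$ is nondecreasing. Each wedge contains a ball of constant radius. Hence a sufficiently fine grid supports every point, and any ball of bounded radius lies in the closure of $O(1)$ points.

For each edge $\sigma$, choose finitely many nonzero integer generators of $\{z:\ip z{\tilde\rho}\ge0\text{ for }\rho\in\sigma\}$. Consider the update family whose rules are obtained by picking one generator for each edge. Every vector outside the walls of $\Sigma_q$ is unstable for this family, and after a contraction each of its infections is an instance of support. For $\U$ as in Theorem~\ref{thm:lower}, Proposition~\ref{prop:compare} thus gives
\begin{equation}\label{eq:continuous}
M(n/C_q)=O_\U\big(m^\circ(n,\U)\big).
\end{equation}

We shall thicken points to polytopes resembling $P$. Let $K$ be a large absolute constant. A \emph{block} is a translate of a polytope $\{x:\ip x{\rho'}\le t_\rho\text{ for all }\rho\in\N\}$ with $|t_\rho-K|\le2$, where either $\rho'=\rho$ for all $\rho$ or $\rho'=\tilde\rho$ for all $\rho$. Before translation, a block lies in $B(2K)$. A point of a block is \emph{$\sigma$-central} if each of the four inequalities with $\rho\notin\sigma$ holds with slack at least $3$. It is \emph{central} if it is $\sigma$-central for some edge $\sigma$. For $v\in V$, a \emph{$v$-retreat} is a vector $z$ with $1\le|z|\le2$ such that $\ip z{\rho'}\le0$ for the normal $\rho$ of every facet of $P$ through $v$.

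\begin{lemma}\label{lem:retreat}
To each non-central point $x$ of a block one can assign $v(x)\in V$ so that adding a $v(x)$-retreat to $x$ gives a point of the block, and so that any succession of such moves reaches a central point in boundedly many steps.
\end{lemma}
\begin{proof}
We may ignore the translation. Let $I$ be the set of $\rho$ whose inequality has slack less than $3$ at $x$. As $I$ is contained in no edge, at most one vertex of $P$ lies on all the facets with normals in $I$. We have $\ip x\rho\le K+3$ for all $\rho$, and $\ip x\rho\ge K-6$ for $\rho\in I$. So $x$ is a convex combination of the points $(K+3)(2v-\one)$, $v\in V$, in which all but one of the coefficients are $O(1/K)$. Thus $x$ is within distance $C_1$ of $K(2v-\one)$ for some $v=v(x)$, where $C_1$ does not depend on $K$.

Near this point, the inequalities for facets missing $v$ have slack at least $K$, so a $v$-retreat stays in the block. The normals of the facets through $v$ span $\R^3$, so each $v$-retreat lowers the sum of the corresponding forms $\ip x{\rho'}$ by at least a constant. After boundedly many moves we therefore reach a central point or leave the ball of radius $C_1$. The first point outside this ball is far from the other four such balls, so it is central.
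\end{proof}

For $Y\subseteq\Z^3$, let $\mu(Y)$ be the largest number of points of $Y$ on one plane orthogonal to a member of $\N$. For $Y\subseteq\R^3$, let $\mu(Y)=\mu(\lfloor Y\rfloor)$, where $\lfloor Y\rfloor$ is the set obtained by rounding all coordinates down. The function $\mu$ is monotone and subadditive.

Fix $\rho\in\N$. We think of $H_c=\{x\in\Z^3:\ip x\rho<c\}$ as an infected floor. The next lemma says that for most heights of the floor, a $V$-process that is thin in a ball is controlled, in a smaller ball, by the seeds inside. Nothing is assumed about how it behaves near the boundary. The proof is modelled on density estimates for minimal surfaces (see \cite{Maggi}).

\begin{lemma}\label{lem:floor}
There is $c_0>0$ such that the following holds for all large $r$ and all $0<\tau\le c_0r/\log r$. Let $Z\subseteq\Z^3\cap B(2r)$ with $|Z|\le\tau^2$. Then there are numbers $p_c\ge0$, $c\in\Z$, finitely many of them nonzero, with $\sum_cp_c\le2|Z|$ and the following property.

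Suppose that $p_c\le\tau$, and that $Y\subseteq(\Z^3\cap B(2r))\sm H_c$ has $\mu(Y)\le\tau^2$. Suppose also that $Y$ can be ordered so that each point of $(Y\cap B(3r/4))\sm Z$ lies in a translate of $V$ whose other points are in $H_c$ or come earlier in $Y$. Then $\mu(Y\cap B(2r/3))\le2|Z|+p_c^2$.
\end{lemma}
\begin{proof}
Let $v_1,v_2,v_3$ be the vertices of the facet with normal $\rho$. By inspection there is $v_4\in V$ with $\ip{v_4-v_1}\rho=-1$. For a finite set $U\subseteq\Z^3\sm H_c$, let $U_j=\{x\in U:\ip x\rho=j\}$ be its \emph{layers}. Call $x\in U$ \emph{exposed} if $x-v_1+V\not\subseteq U\cup H_c$, and let $\Phi_c(U)$ count the exposed points. We need three facts.
\begin{enumerate}
\item[(a)] Adding a point to $U$ raises $\Phi_c$ by at most $1$, and does not raise it if the point completes a translate of $V$ in $U\cup H_c$.
\item[(b)] Each layer $U_j$ has at least $\sqrt{|U_j|}$ exposed points.
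\item[(c)] $\mu(U)\le\Phi_c(U)+|U_c|$.
\end{enumerate}
For (a), note that $|U|-\Phi_c(U)$ counts the translates of $V$ that lie in $U\cup H_c$ but not in $H_c$. For (b) and (c), consider the last point of $U$ on a line with direction $v_i-v_1$. It is exposed if $i\in\{2,3\}$, and it is exposed or lies in $U_c$ if $i=4$. A point of a layer is determined by its lines in the first two directions, which gives (b). Every plane is transversal to one of the three directions, which gives (c).

Call $U$ \emph{$c$-admissible} if $Z\sm H_c\subseteq U\subseteq(\Z^3\cap B(2r))\sm H_c$ and each of its layers has at most $4\tau^2$ points. Put $\kappa=1/(4\tau)$, so that such layers satisfy $\kappa|U_j|\le\frac12\sqrt{|U_j|}$. Let $f(c)$ be the minimum of $\Phi_c(U)-\kappa|U|$ over $c$-admissible sets. Let $U^c$ attain it, and put $p_c=\sqrt{|U^c_c|}$. By (b), and since $Z\sm H_c$ is admissible,
\[
0\le\tfrac12\Phi_c(U^c)\le f(c)\le|Z|.
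\]
Deleting the bottom layer of $U^c$ and raising the floor by one gives a $(c+1)$-admissible set with no new exposed points. So $f(c+1)\le f(c)-p_c+\kappa p_c^2\le f(c)-p_c/2$, and hence $\sum_cp_c\le2|Z|$.

Now let $c$ and $Y$ be as in the statement. By (c), $\mu(U^c)\le2|Z|+p_c^2\le3\tau^2$. It remains to prove that $Y\cap B(2r/3)\subseteq U^c$. Put $E_s=(Y\sm U^c)\cap B(s)$ for $s\le3r/4$. Then $E_s$ is disjoint from $Z$, and $U^c\cup E_s$ is admissible. Add to $U^c$ first the points of $E_s\sm E_{s-2}$, and then those of $E_{s-2}$ in their given order. Since $V$ has diameter less than $2$, each of the latter completes a translate of $V$. Minimality and (a) give
\[
\kappa|E_s|\le\Phi_c(U^c\cup E_s)-\Phi_c(U^c)\le|E_s|-|E_{s-2}|.
\]
Thus $|E_{s-2}|\le e^{-\kappa}|E_s|$. It follows that $|E_{2r/3}|=O(r^3e^{-\kappa r/25})$, which is less than $1$ if $c_0$ is small.
\end{proof}

We now transfer this to the continuous process.

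\begin{lemma}\label{lem:transfer}
There are constants $C_2,\eta>0$ and a power of two $r_0\ge 4$ such that $T=T(r)=\eta r/\log r$ satisfies $T(r_0)\le1$ and the following holds. Let $r_0\le r\le q$, $z\in\Z^3$ and $\rho\in\N$, and let $A\subseteq\R^3$ have $N\le T^2$ points in $B(z,r)$. Then there is a step function $p:\R\to[0,\infty)$ of bounded support, with $\int p\le C_2N$ and the following property.

Given $t\in\R$ and an $A$-sequence, let $Y$ be the set of its terms $y\in B(z,r)$ with $\ip{y-z}{\tilde\rho}\ge t$. If $p(t)\le T$ and $\mu(Y)\le T^2$, then $\mu(Y\cap B(z,r/2))\le C_2(N+p(t)^2)$.
\end{lemma}
\begin{proof}
We may take $z=0$, and we choose $r_0$ much larger than $K$. Let $Z$ be the set of lattice points within distance $2K$ of $A\cap B(r)$, so that $|Z|=O(N)$. Apply Lemma~\ref{lem:floor} with $\tau$ a large constant multiple of $T$, which is allowed if $\eta$ is small. Put $p(t)=p_{\lceil t+K\rceil}$.

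Given $t$, let $c=\lceil t+K\rceil$. For $y\in B(r)$ define
\[
\Pi(y)=\{x\in\Z^3:\ip x{\pi}\le\ip y{\tilde\pi}+c-t\text{ for all }\pi\in\N\}.
\]
Since $r\le q$, we have $|\ip y{\tilde\pi-\pi}|\le1$. So $\Pi(y)$ is the set of lattice points of a block inside $B(y,2K)$. If $\ip y{\tilde\rho}<t$, then $\Pi(y)\subseteq H_c$. If $\ip y{\tilde\rho}\ge t$, then $\Pi(y)\not\subseteq H_c$, because $\rho$ is a primitive vector and the facets of the block are large. Let $Y'=\bigcup_{y\in Y}\Pi(y)\sm H_c$. Covering by boundedly many translates gives
\[
\mu(Y')=O(\mu(Y))\qquad\text{and}\qquad\mu(Y\cap B(r/2))=O\big(\mu(Y'\cap B(2r/3))\big).
\]
So it suffices to order $Y'$ as Lemma~\ref{lem:floor} requires.

Go through the terms $y\in Y$ in order, and list the new points of $\Pi(y)\sm H_c$. The vectors $v'-v$ with $v'\in V\sm\{v\}$ are $v$-retreats. By Lemma~\ref{lem:retreat}, we can therefore list the new points so that each non-central one completes a translate of $V$ with earlier points and $H_c$.

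It remains to see that a new point $x\in B(3r/4)\sm Z$ is not central. Here $y\notin A$ and $|y|\le r-1$, so for each edge $\sigma$ there is an earlier term $y_\sigma\in B(r)$ in the $\sigma$-wedge at $y$. Every $\sigma$-central point of $\Pi(y)$ lies in $\Pi(y_\sigma)$. It is therefore in $H_c$ or already listed.
\end{proof}

The following renormalization step is the core of the argument.

\begin{prop}\label{prop:renorm}
Let $R$ be the power of two with $q/2<R\le q$, and let $\ell$ be a positive multiple of $q$. Then
\[
M(\ell)=O\Big(\frac{\log^3R}{R^2}\Big)M(R\ell).
\]
\end{prop}
\begin{proof}
Let $A$ be $R\ell\Z^3$-periodic, with $M(R\ell)$ points per period and $\cl(A)=\R^3$. Choose $\omega_\rho\in[0,R)$ independently and uniformly for $\rho\in\N$. The \emph{coarse planes} are given by $\ip y{\tilde\rho}\in\omega_\rho+R\Z$. They are $R\ell\Z^3$-periodic, because $q\tilde\rho\in\Z^3$. Let $\Delta(y)$ be the distance from $y$ to the nearest line in which two coarse planes meet. For fixed $y$ we have $\Pr(\Delta(y)\le s)=O(s^2/R^2)$.

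Fix an absolute constant $\Lambda\ge10$ such that $\Delta\le\Lambda R/4$ everywhere, and such that $\Delta(z)\le\Lambda r$ whenever $B(z,r)$ meets two non-parallel coarse planes. We may assume that $K\ge\Lambda$.

A \emph{grid ball} is a ball $B(z,r)$ with $r\ge r_0$ a power of two and $z\in\frac r4\Z^3$. Its \emph{half} is $B(z,r/2)$. It is a \emph{window} if $\Lambda r<\Delta(z)\le5\Lambda r$. A window has $r<R/4$ and meets at most one coarse plane. The \emph{core} is the set where $\Delta<2\Lambda r_0$. Each point $y$ outside the core lies in the half of a window whose radius $r$ satisfies $2\Lambda r\le\Delta(y)<4\Lambda r$, and we \emph{assign} such a window to $y$. The points within distance $1$ of a window of radius $r$ are assigned windows with radii between $r/8$ and $2r$, and hence at most a constant number $C_3$ of different windows.

Let $\theta>0$ be a small constant. Using the notation of Lemma~\ref{lem:transfer}, with the functions $p$ chosen periodically, call a window \emph{bad} if $N>\theta T^2$, or if it meets a coarse plane $\ip{y-z}{\tilde\rho}=t$ with $p(t)>\theta T$. Also call a point of $A$ \emph{bad} if it lies in the core.

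\begin{claim*}
The expected number of bad windows and bad points per period is $O(M(R\ell)\log^3R/R^2)$.
\end{claim*}
\begin{proof}
Each point of $A$ is bad with probability $O(1/R^2)$. Fix one of the $O(\log R)$ possible radii $r$. The sum of $N$ over the grid balls of this radius in one period is $O(M(R\ell))$. So $O(M(R\ell)/T^2)$ of them have $N>\theta T^2$, and each is a window with probability $O(r^2/R^2)$.

Take any other grid ball and any $\rho$. The set $\{t:p(t)>\theta T\}$ has measure $O(N/T)$, so a coarse plane with normal $\tilde\rho$ has such a position with probability $O(N/(TR))$. For the ball to be a window, a coarse plane with a different normal must pass within distance $5\Lambda r$ of its centre. This is an independent event of probability $O(r/R)$. Since $r/T=O(\log R)$, the claim follows.
\end{proof}

Fix offsets $\omega_\rho$ for which the bound in the claim holds. Let $\mathcal B$ be the union of the bad windows and bad points. Choose an $\ell\Z^3$-periodic set $A'$, with $O(1)$ points for each of them, such that $\cl(A')$ contains all points within distance $2K$ of $R^{-1}\mathcal B$. It suffices to prove that $\cl(A')=\R^3$. Suppose instead that $H=\R^3\sm\cl(A')$ is nonempty.

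We round $H$ to the coarse planes. Let $c_\rho(y)$ be the least element of $\omega_\rho+R\Z$ that exceeds $\ip y{\tilde\rho}$, and put
\[
Q(y)=\{x:\ip x{\tilde\rho}\le c_\rho(y)/R+K\text{ for all }\rho\in\N\},\qquad G=\{y:Q(y)\cap H\ne\emptyset\}.
\]
Each $Q(y)$ is a block with $B(y/R,K/2)\subseteq Q(y)\subseteq B(y/R,2K)$. So $G$ is disjoint from $\mathcal B$. Also $G$ contains a ball of radius $KR/2$, and therefore meets the core. Membership in $G$ is an increasing function of the numbers $c_\rho(y)$. Hence, inside a window, $G$ is empty, or everything, or the side $\ip{y-z}{\tilde\rho}\ge t$ of a coarse plane.

\begin{claim*}
For each $y\in G$, one of the wedges at $y$ is contained in $G$.
\end{claim*}
\begin{proof}
At each $x\in H$ some wedge, say the $\sigma$-wedge, lies in $H$. For any $v\in V$, a plane through the origin weakly separates the wall of $\Sigma_q$ given by $\sigma$ from the chamber given by $v$. So there is a unit $v$-retreat $z$ with $x+z\in H$. By Lemma~\ref{lem:retreat}, $H$ contains a central point of $Q(y)$. If this point is $\sigma'$-central, then it lies in $Q(y')$ for every $y'$ in the $\sigma'$-wedge at $y$.
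\end{proof}

\begin{claim*}
Let $Y$ be the set of terms of an $A$-sequence that lie in $G$. Then $Y$ avoids the core, and $\mu(Y\cap B)\le T(r)^2$ for every window $B=B(z,r)$.
\end{claim*}
\begin{proof}
We use induction on the length of the sequence. Assume the statement for $Y$. We first improve it. A window that meets $G$ is not bad, so Lemma~\ref{lem:transfer} bounds $\mu$ on the part of $Y$ in its half by $2C_2\theta T^2$. (If the window lies inside $G$, apply the lemma with any $\rho$ and a very negative $t$.) Now cover $Y\cap B$ by the halves of the windows assigned to its points. As $T(2r)\le2T(r)$ and $\theta$ is small, every window satisfies
\begin{equation}\label{eq:improved}
\mu(Y\cap B)\le 8C_2C_3\theta\,T(r)^2\le T(r)^2/10.
\end{equation}
In particular, $Y$ avoids all windows with $T^2<10$.

Append a new term $y$. We may assume that $y\in G$. Suppose that $y$ lies in the core or in a window with $T^2\le2$. Then $y\notin A$, since otherwise $y$ or that window would be bad. Moreover, each point within distance $1$ of $y$ lies in the core or is assigned a window with $T^2\le8$, and so is not in $Y$. By the previous claim the earlier terms do not support $y$, a contradiction.

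Hence $y$ is outside the core, and all windows containing it have $T^2>2$. Adding $y$ raises $\mu$ by at most $1$, so \eqref{eq:improved} completes the induction.
\end{proof}

Since $G$ meets the core, the last claim contradicts $\cl(A)=\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
As $M(q)\ge1$, Proposition~\ref{prop:renorm} gives $M(R^jq)\ge(cR^2/\log^3R)^j$ for all $j$, with $c>0$ absolute. Since $M$ is nondecreasing, $M(\ell)\ge c_q\ell^{\,2-O(\log\log R/\log R)}$ for $\ell\ge q$. Now apply \eqref{eq:continuous}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be large and $\eps=1/q$. First, $\Sigma_q$ is not polytopal. In a polytope with this normal fan, move the vertex with normals $\xi_1,\xi_2,\xi_3$ to the origin. Its neighbours are then $t_ie_i$ with $t_i>0$. For $\{i,j,k\}=\{1,2,3\}$, the edge from $t_je_j$ to $t_ke_k$ is orthogonal to $\tilde\zeta_i$. This gives $t_2=t_3$, $t_1=t_3$ and $(1+\eps)t_1=t_2$, which is impossible.

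Next consider the sets
\begin{align*}
V_1&=\Big\{0,\ e_2,\ e_3,\ \big(\tfrac1{1+\eps},0,0\big),\ \big(\tfrac2{2+\eps},0,\tfrac\eps{2+\eps}\big),\ \big(\tfrac2{2+\eps},\tfrac2{2+\eps},1\big)\Big\},\\
V_2&=\Big\{0,\ e_1,\ e_2,\ e_3,\ \one,\ \big(\tfrac\eps{2+\eps},\tfrac{2+2\eps}{2+\eps},0\big)\Big\}.
\end{align*}
They are the vertex sets of the polytopes $\{x\ge0:\ip x{\zeta_1}\le1,\ \ip x{\zeta_2}\le1,\ \ip x{\tilde\zeta_3}\le s\}$ for $s=1$ and $s=1+\eps$. The normal fan of the first is $\Sigma_q$ with the chamber of $e_1$ cut by the diagonal $\xi_2\tilde\zeta_3$. The normal fan of the second is $\Sigma_q$ with the chamber of $e_2$ cut by the diagonal $\xi_3\zeta_1$.

Dilate $V_1$ and $V_2$ to lattice patterns, and let $\U$ consist of both. Its stable set is the intersection of their stable sets, which is the union of the walls of $\Sigma_q$. Theorems~\ref{thm:upper} and~\ref{thm:lower} give the first assertion.

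For $2\le k\le d-1$, place the two patterns in the first three coordinates of $\Z^d$, and add the patterns $\{0,e_j\}$ for $k+2\le j\le d$. Infection spreads freely along these last coordinates, and not at all along the coordinates $4,\dots,k+1$. The new extremal function is thus $n^{k-2}m(n,\U)$, whose exponent lies in $(k-\delta,k)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The linear algebra method}
The standard route to lower bounds, due to Kalai~\cite{Kalai} and formulated for general processes in~\cite{BBMR}, assigns vectors to the sites so that every copy of a pattern satisfies a linear relation with nonzero coefficients. Terekhov and Zhukovskii~\cite{TZ} showed that for graphs this method need not be tight.

In the lattice, suppose that all translates of a pattern use the same coefficients. The best resulting bound is the dimension of the span of a cube of monomials in a quotient of a Laurent polynomial ring. If nonzero, this dimension grows like an integer power of $n$. For the families in Theorem~\ref{thm:main} it is therefore $O(n)$, whereas the truth exceeds $n^{2-\delta}$.

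\subsection{Open questions}
We have not determined any non-integer exponent exactly, and we do not know whether those in Theorem~\ref{thm:main} are rational. By \eqref{eq:submult}, each exponent is an infimum over finite constructions. It would be interesting to know whether it can be computed to any given accuracy.

The possible rational limits of $\wsat(n,F)/n$ consist of a sparse part and a dense part~\cite{AH}. We expect that for exponents the only gaps are those in Proposition~\ref{prop:exponent}.

\begin{conj}
The exponents of update families in $\Z^3$ are dense in $[1,2]$.
\end{conj}

Our lower bound needs the fan to be close to a polytopal one. The following statement would show that the exponent of a trivalent fan is an integer only when the fan is polytopal.

\begin{conj}
If $\St(\U)$ is the union of the walls of a trivalent fan, then $\alpha(\U)>1$.
\end{conj}

\end{document}
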